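\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\srec}{s_{\mathrm{rec}}}
\newcommand{\sdet}{s_{\mathrm{det}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{MMSE}

\title{Sharp Thresholds for Planted Dense Cycles}
\author{Claude}
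\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the planted dense cycle model, $n$ vertices have hidden positions on a circle. Nearby pairs, which make up a fraction $\tau$ of all pairs, are joined with probability $p$, and the overall edge density is $r$. Mao, Wein, and Zhang located the information-theoretic thresholds for this model up to a logarithmic factor, apart from a sparse regime that they left open. We determine the thresholds for detection and recovery, with sharp constants, on a range of parameters containing theirs. When $p=O(r)$, both problems have an all-or-nothing transition at $n\tau\,d(p\|r)=2\log(1/\tau)$, where $d$ is the binary relative entropy. In general, the recovery threshold is expressed through the densest subgraph of a sparse Erd\H os--R\'enyi graph. The detection threshold also involves cliques and small subgraphs, and it can be strictly lower.
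\end{abstract}

\tableofcontents

\section{Introduction}

Many networks combine strong local clustering with a supply of long-range links. Watts and Strogatz \cite{WS} modeled this by placing the vertices on a ring and favoring edges between nearby vertices. When the positions are hidden, two statistical questions arise: whether the ring can be detected, and whether one can tell which pairs are close on it.

Cai, Liang, and Rakhlin \cite{CLR} gave upper and lower bounds for both questions. For a hidden ring in which every vertex has $2k$ neighbors and $k$ grows slowly, Ding, Wu, Xu, and Yang \cite{DWXY} found the sharp threshold for almost exact recovery: the relative entropy per edge must exceed $(\log n)/k$. Hou and Liu \cite{HL} extended this to a broad class of hidden graphs, under a sparsity condition that for a ring requires $k=o(\log n)$. Wide rings resemble block models with many communities. For those, see \cite{BMNN} for information-theoretic bounds that match up to constants, and \cite{CMSW,CGV} for efficient algorithms.

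The closest work is that of Mao, Wein, and Zhang \cite{MWZ} on the \emph{planted dense cycle}, whose bandwidth $n\tau$ may be polynomial in $n$. In terms of a signal-to-noise ratio $\lambda$ defined below, they proved that detection and recovery are impossible if $n\tau\lambda\to0$, and possible if both $n\tau\lambda$ and $n\tau(p-r)$ are much larger than $\log n$. This leaves a logarithmic gap in general, and a gap that can be polynomial when $n\tau p$ is small. We close both gaps.

\subsection{Problem setup}
Let $\dist$ be the distance on the circle $\mathbb R/\mathbb Z$. All parameters may depend on $n\to\infty$, and we always assume
\begin{equation}\label{eq:par}
0<q<p\le1,\qquad r=\tau p+(1-\tau)q\in\Big[\frac1n,\frac12\Big],\qquad \tau\to0,\qquad \frac{n\tau}{\log n}\to\infty .
\end{equation}
The main theorem of \cite{MWZ} assumes the stronger conditions $(\log n)^3\le n\tau\le n/(\log n)^2$ and $(\log n)/n\le r\le1/2$. The models and goals below are those of \cite{MWZ}.

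\begin{definition}[Models]
Under $\cP$, the positions $z_1,\dots,z_n$ are i.i.d.\ uniform on the circle, and $X_{ij}:=\one\{\dist(z_i,z_j)\le\tau/2\}$ for $i\ne j$. Given $z$, the observed graph $A$ has independent edges, present with probability $p$ if $X_{ij}=1$ and $q$ otherwise. Its law is $\cP_A$. Under $\cQ$, we have $A\sim G(n,r)$.
\end{definition}

\begin{definition}[Detection]
A test between $\cP_A$ and $\cQ$ achieves strong detection if the sum of its two error probabilities tends to $0$, and weak detection if this sum has limit superior less than $1$.
\end{definition}

\begin{definition}[Recovery]
An estimator $\hat X(A)\in\mathbb R^{n\times n}$ achieves strong recovery if the ratio of $\sum_{i<j}\E(\hat X_{ij}-X_{ij})^2$ to $\binom n2\tau(1-\tau)$ tends to $0$, and weak recovery if this ratio has limit superior less than $1$.
\end{definition}

\subsection{Main results}
Let $d(x\|y):=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$, and put
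\[
m:=n\tau,\quad a:=n\tau p,\quad L:=\log\frac1\tau,\quad \ell:=\log\frac pr,\quad D:=d(p\|r),\quad \lambda:=\frac{(p-q)^2}{r(1-r)} .
\]
Anantharam and Salez \cite{AS} showed that the largest edge-to-vertex ratio of a subgraph of $G(N,x/N)$ converges in probability to a constant $\varrho_0(x)$, which they characterized by a fixed-point equation. Set $\varrho(x):=\min\{x,\varrho_0(x)\}$. This equals $x$ for $x\le1$ and $\varrho_0(x)$ for $x\ge1$, and $\varrho(x)\sim x/2$ as $x\to\infty$ (see Appendix~\ref{app}). Define
\[
\srec:=\varrho(a)\,\frac{D}{pL},\qquad
\sdet:=\max\Big\{\varrho(a),\frac\omega2-1\Big\}\frac D{pL},\qquad\text{where }\ \omega:=\sqrt{\frac{2L}{\log(\ee/p)}} .
\]
The number $\omega$ measures the size of the cliques that the cycle creates. Finally, call a pair of integers $(v,k)$ \emph{admissible} if $3\le v\le k\le\binom v2$, and let
\[
\mu(v,k):=n^v\tau^{v-1}p^k,\qquad \sigma(v,k):=n^v\tau^{2v-2}\lambda^k .
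\]
For a 2-connected graph with $v$ vertices and $k$ edges, $\mu$ is the order of the expected number of copies along the cycle, and $\sigma$ is the signal-to-noise ratio of the signed count of copies.

\begin{theorem}[Sharp thresholds]\label{thm:main}
Assume \eqref{eq:par}.
\begin{enumerate}
\item[(a)] If $\limsup\srec<1$, then weak recovery is impossible.
\item[(b)] If $\liminf\srec>1$, then weak recovery is possible, and strong recovery is possible if and only if $n\tau p\to\infty$.
\item[(c)] If $\limsup\sdet<1$ and $\min\{\mu(v,k),\sigma(v,k)\}\to0$ for every fixed admissible pair, then weak detection is impossible.
\item[(d)] If $\liminf\sdet>1$, or $\min\{\mu(v,k),\sigma(v,k)\}\to\infty$ for some fixed admissible pair, then strong detection is possible.
\end{enumerate}
\end{theorem}

Part (c) is Theorem~\ref{thm:detlow}. The negative statements on recovery are Theorem~\ref{thm:reclow}, and the positive statements are Theorems~\ref{thm:updense}, \ref{thm:upsparse}, and~\ref{thm:uplocal}. In most regimes the conditions simplify, as the next result shows. It is proved at the end of Section~\ref{sec:upper}.

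\begin{corollary}\label{cor}
Assume \eqref{eq:par}.
\begin{enumerate}
\item[(i)] Suppose that $\lambda=O(1)$ or $n\tau\ge n^{1/4}$. Weak detection is impossible if $\limsup\srec<1$ and $n^3\tau^4\lambda^3\to0$. Strong detection is possible if $\liminf\srec>1$ or $n^3\tau^4\lambda^3\to\infty$.
\item[(ii)] Suppose that $p=O(r)$, and fix $\eps>0$. If $n\tau\,d(p\|r)\le(2-\eps)\log(1/\tau)$, then weak detection and weak recovery are impossible. If $n\tau\,d(p\|r)\ge(2+\eps)\log(1/\tau)$, then strong detection and strong recovery are possible.
\end{enumerate}
\end{corollary}

When $p/r\to1$, the threshold in (ii) is $n\tau\lambda=4\log(1/\tau)$, to be compared with the conditions $n\tau\lambda\ll1$ and $n\tau\lambda\gg\log n$ in \cite{MWZ}. Part (ii) also covers the regime in which \cite{MWZ23} found the thresholds for low-degree algorithms.

\begin{remark}
Three new phenomena appear when $p\gg r$.
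\begin{itemize}
\item If $n\tau p$ is constant and $p/r=\tau^{-\gamma}$ with $0<\gamma<1$, the recovery threshold is $\gamma\varrho(n\tau p)=1$. Above it, weak recovery is possible and strong recovery is not.
\item Detection can be strictly easier than recovery. For $\tau=n^{-1/2}$, $p=\frac12n^{-1/2}$, and $r=n^{-0.9}$, we have $\srec\le1/2$ but $n^3\tau^4\lambda^3\to\infty$.
\item The hypothesis of Corollary~\ref{cor}(i) cannot be dropped. For $\tau=n^{-0.99}$, $p=\frac12n^{-0.01}$, and $r=n^{-0.33}$, we have $\srec\le1/2$ and $n^3\tau^4\lambda^3\to0$, yet the pair $(5,10)$ gives strong detection.
\end{itemize}
We do not treat the critical windows, the value of the optimal error when only weak recovery is possible, or parameters outside \eqref{eq:par}.
\end{remark}

\subsection{Technical contributions}
Like \cite{MWZ}, we prove the detection lower bound by a conditional second moment. Their conditioning involves only $z$. Ours also involves the observed edges, as in the work of Wu, Xu, and Yu \cite{WXY} on correlated random graphs. The idea that the densest subgraph should determine both the conditioning and the optimal test is due to Ding and Du \cite{DD,DD2}, also for correlated random graphs.

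The main step is an expansion of the truncated second moment over 2-connected blocks, which replaces the analysis of $U$-statistics in \cite{MWZ}. That translation-invariant weights factor over blocks is classical in Mayer's theory of gases; see \cite{BB} for cluster expansions in geometric graphs. We choose the truncation so that it factors too. The bridges then cancel against the normalization, and each remaining block can be estimated on its own.

For recovery, we follow \cite{DAM,MWZ} in passing from a divergence bound to the mean squared error through a leave-one-out posterior, but we vary the number of vertices in place of the edge density. The upper bounds search over positions at a resolution proportional to $\tau$, which is why $\log(1/\tau)$ replaces $\log n$. The signed subgraph counts extend the signed triangles of \cite{BDER}.

\subsection{Notation and conventions}\label{sec:conv}
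We identify a graph $F$ with its edge set. We write $F[S]$ for the subgraph induced on $S$ and $\rk F$ for the size of a spanning forest, so that $\Pb\{F\subset X\}\le\tau^{\rk F}$. Let $H:=A\cap X$ and $\Phi_t(F):=\max_S(|F[S]|-t|S|)$. Define
\[
W_e:=\ell\ \text{ if }A_e=1,\qquad W_e:=\log\frac{1-p}{1-r}\ \text{ if }A_e=0,\qquad W(F):=\sum_{e\in F}W_e,
\]
and $\overline W(F):=W(F)-D|F|$. We abbreviate ``with probability $1-o(1)$'' to ``w.h.p.''

Our theorems concern the optimal testing and estimation errors, which are numerical sequences. It suffices to show that every subsequence has a further subsequence on which the claim holds. So we assume freely that $a$, $\ell$, $\srec$, and all $\mu(v,k)$ and $\sigma(v,k)$ converge in $[0,\infty]$.

From $p-r=(1-\tau)(p-q)$, $r-q=\tau(p-q)$, and standard bounds on relative entropy,
\begin{equation}\label{eq:basic}
\ell\le L,\qquad \max\Big\{p(\ell-1),\frac{(p-r)^2}{2p}\Big\}\le D\le p\ell,\qquad \lambda\le16\ee^\ell D,\qquad\lambda\tau\le2p .
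\end{equation}
Since $a/2\le\varrho(a)\le a$, we have $mD/(2L)\le\srec\le mD/L$. Thus $\srec=O(1)$ implies $mD=O(L)$ and $D\to0$. If moreover $\ell\to\infty$, then
\begin{equation}\label{eq:sparse}
D\sim p\ell,\qquad a=O(L/\ell),\qquad p\to0,\qquad \lambda\sim p\ee^\ell .
\end{equation}
Since $\lambda\le2p^2/r$ and $nr\ge1$, we also have
\begin{equation}\label{eq:tri}
\sigma(3,3)=(m\lambda)^3\tau\le8\mu(3,3)^2 .
\end{equation}

Call $z$ \emph{regular} if every arc, of length $x$ say, contains $nx\pm(m^{-1}\log n)^{1/3}\max\{nx,m\}$ points. This holds w.h.p., by Chernoff's bound for arcs with endpoints at multiples of $1/n$. For regular $z$, all degrees in $X$ are $(1+o(1))m$.

For a fixed integer $K\ge2$, divide the circle into $K\lfloor1/(K\tau)\rfloor$ equal \emph{cells}. A \emph{window} is the set of vertices in $K$ consecutive cells. There are at most $1/\tau$ windows, and for regular $z$ each has at most $2Km$ vertices. The windows form $K$ partitions of $[n]$, which we call \emph{tilings}. An edge of $X$ joins equal or adjacent cells, so at most one tiling cuts it.

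\section{Lower bound for detection}

\begin{theorem}\label{thm:detlow}
If $\limsup\sdet<1$ and $\min\{\mu(v,k),\sigma(v,k)\}\to0$ for every admissible pair, then $\TV(\cP_A,\cQ)\to0$.
\end{theorem}

\subsection{The truncated second moment}
Let $\cL_z(A):=\cP(A\mid z)/\cQ(A)$, and let $(z',X')$ be an independent copy of $(z,X)$. For an event $\cE$ depending on $(A,z)$, put
\[
Z(A):=\E_z[\cL_z(A)\one_\cE(A,z)],\qquad
M(\cE):=\E_\cQ Z^2=\E_{z,z'}\E_\cQ\big[\cL_z\cL_{z'}\one_\cE(A,z)\one_\cE(A,z')\big].
\]

\begin{lemma}\label{lem:second}
If $\cP(\cE)\to1$ and $M(\cE)\le1+o(1)$, then $\TV(\cP_A,\cQ)\to0$.
\end{lemma}
\begin{proof}
Since $\E_\cQ Z=\cP(\cE)$, we have $\E_\cQ(Z-1)^2\to0$. Also $\E_\cQ|\E_z\cL_z-Z|=\cP(\cE^c)\to0$.
\end{proof}

\subsection{Expansion over blocks}
In this subsection we assume $\sigma(3,3)\to0$, that is, $m\lambda=o(\tau^{-1/3})$. Then $\lambda\tau\to0$ and $((r-q)/r)^2\le\tau^2\lambda/r\le m\lambda\tau\to0$.

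Fix $z,z'$ and let $Y:=X\cap X'$. For each pair $e$, define a constant and a measure on $\{0,1\}$ by
\[
c_e:=\exp\big(-\lambda\tau(X_e+X_e'-\tau)\big),\qquad
\pi_e(y):=\frac{\cP(A_e=y\mid X_e)\,\cP(A_e=y\mid X_e')}{c_e\,\cQ(A_e=y)} .
\]
Direct calculation shows that $\pi_e$ has mass $(1+\lambda(X_e-\tau)(X_e'-\tau))/c_e$. For $e\notin Y$ this is $(1+\log c_e)/c_e\le1$. For $e\in Y$ it equals
\[
1+\beta:=(1+\lambda-u)\ee^u,\qquad\text{where } u:=\lambda\tau(2-\tau).
\]
As $(1-u)\ee^u\le1$, we have $\lambda(1-\tau)^2\le\beta\le\lambda\ee^{2\lambda\tau}$, so $\beta\sim\lambda$. Moreover, for $e\in Y$,
\[
\pi_e(0)=\ee^u\frac{(1-p)^2}{1-r}\le\exp\Big(u-2\,\frac{p-r}{1-r}\Big)\le1,
\]
because $u\le2\lambda\tau=2\frac{p-r}{1-r}\cdot\frac{r-q}{(1-\tau)r}$. Therefore
\begin{equation}\label{eq:split}
\pi_e=\pi_e^0+\beta Y_e\delta_1,
\end{equation}
where $\delta_1$ is the unit mass at $1$ and $\pi_e^0$ is a nonnegative measure of mass at most $1$.

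Suppose that for every $S\subset[n]$ with $|S|\ge3$ we are given an event $\cE_S$ determined by $(A[S],X[S])$. Put
\begin{equation}\label{eq:event}
\cE:=\cE_0\cap\bigcap_S\cE_S,\qquad \cE_0:=\Big\{|X|\ge\tbinom n2\tau-n\tau^{1/3}\Big\}.
\end{equation}
The $X_e$ are pairwise independent, so $\cP(\cE_0^c)\le\tau^{1/3}$ by Chebyshev's inequality. For a 2-connected graph $B$ on a vertex set $S$ with $|S|\ge3$, define
\[
g_B:=\beta^{|B|}\,\one\{B\subset Y\}\,\Big(\bigotimes_{e\in B}\delta_1\otimes\bigotimes_{e\in\binom S2\setminus B}\pi_e^0\Big)(\cE_S),
\]
where $\cE_S$ is viewed as a set of values of $A[S]$.

\begin{lemma}\label{lem:block}
We have $M(\cE)\le\exp\big(o(1)+\sum_B\E g_B\big)$, where $B$ ranges over the 2-connected subgraphs of $K_n$ with at least three vertices.
\end{lemma}
\begin{proof}
If $z$ and $z'$ both satisfy $\cE_0$, then $\prod_ec_e\le\exp(-\lambda\tau^2\binom n2+2m\lambda\tau^{1/3})$. After using this bound, we discard $\cE_0$ and all the constraints on $(A,z')$. This gives
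\[
M(\cE)\le\exp\Big(o(1)-\lambda\tau^2\tbinom n2\Big)\;\E_{z,z'}\Big(\bigotimes_e\pi_e\Big)\Big(\bigcap_S\cE_S\Big).
\]
Expand the product by \eqref{eq:split}, and index the terms by the graph $F$ of pairs for which $\beta Y_e\delta_1$ is chosen. The blocks of $F$ are its bridges and its maximal 2-connected subgraphs. In the term of $F$, keep only the events $\cE_S$ for which $S$ is the vertex set of a block. Two blocks share at most one vertex, so these events involve disjoint sets of pairs. The term is thus at most the product of $g_B$ over the blocks of $F$, where $g_{\{e\}}:=\beta Y_e$ for a bridge.

Each $g_B$ is a function of the graphs induced by $X$ and $X'$ on the vertices of $B$. Order the blocks so that each meets the union of the earlier ones in at most one vertex. By rotation invariance, conditioning on the positions of the earlier vertices does not change the law of the next $g_B$. Hence these factors are independent. Since $F$ is determined by its set of blocks,
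\[
\E_{z,z'}\Big(\bigotimes_e\pi_e\Big)\Big(\bigcap_S\cE_S\Big)\le(1+\beta\tau^2)^{\binom n2}\prod_B(1+\E g_B).
\]
Finally, $(\beta-\lambda)\tau^2n^2\le O(\lambda^2\tau^3n^2)=O((m\lambda)^2\tau)=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:detlow}}
By Lemma~\ref{lem:second}, the theorem follows from the next two lemmas. Their proofs use two uniform bounds that are deferred to Section~\ref{sec:uniform}.

Let $\Sigma_v$ be the sum of $\E g_B$ over those $B$ with $v$ vertices. Each such $B$ contains a connected spanning subgraph $U$ with exactly $v$ edges. By Cayley's formula, a given vertex set carries at most $v^{v-2}\binom v2\le v^v$ such graphs $U$.

\begin{lemma}\label{lem:dense}
If $\ell=O(1)$ and $\limsup\srec<1$, there is an event $\cE$ with $\cP(\cE)\to1$ and $M(\cE)\le1+o(1)$.
\end{lemma}
\begin{proof}
We have $mD/2\le(1-\eps)L$ for some constant $\eps>0$. By \eqref{eq:basic}, $m\lambda=O(L)$, so $\sigma(3,3)\to0$ and $\beta\to0$. In \eqref{eq:event} take
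\[
\cE_S:=\big\{|X[S]|\le m|S|,\ \ W(X[S])\le(1-\eps/2)L|S|\big\}.
\]
For regular $z$ we have $|X[S]|\le(1+o(1))m|S|/2$. Hence $\cP(\cE)\to1$ by Lemma~\ref{lem:scan}.

Fix $S$ of size $v$ and a graph $U$ on $S$ as above. By \eqref{eq:split}, the sum of $g_B$ over all $B\supset U$ with vertex set $S$ is at most
\[
\beta^v\,\one\{U\subset Y\}\,\Big(\bigotimes_{e\in U}\delta_1\otimes\bigotimes_{e\in\binom S2\setminus U}\pi_e\Big)(\cE_S).
\]
The last factor is at most $(1+\beta)^{v^2}$. For a second bound, note that $\pi_e(A_e)\le\ee^{2\lambda\tau+W_e}\cP(A_e\mid X_e')$ for $e\in X$, while $\pi_e$ has mass at most $1$ for $e\notin X$. Since $W_e=\ell>0$ on $U$, the event $\cE_S$ forces $W(X[S]\setminus U)\le(1-\eps/2)Lv$. So the last factor is also at most $\ee^{2\lambda\tau mv}\tau^{-(1-\eps/2)v}$. As $\Pb\{U\subset Y\}\le\tau^{2v-2}$,
\[
\Sigma_v\le\tau^{-2}(\ee m\beta\tau)^v\min\big\{(1+\beta)^{v^2},\ 2^v\tau^{-(1-\eps/2)v}\big\}.
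\]
For $3\le v<12/\eps$, the first bound is $O(L^v\tau^{v-2})=o(1)$. For $v\ge12/\eps$, the second is at most $\tau^{\eps v/4-2}$, and these terms sum to $O(\tau)$. Lemma~\ref{lem:block} now applies.
\end{proof}

\begin{lemma}
If $\ell\to\infty$ and the hypotheses of Theorem~\ref{thm:detlow} hold, there is an event $\cE$ with $\cP(\cE)\to1$ and $M(\cE)\le1+o(1)$.
\end{lemma}
\begin{proof}
The relations \eqref{eq:sparse} hold, and $\sigma(3,3)\to0$ by \eqref{eq:tri}. Let $\sdet\le1-\eps$ with $0<\eps\le1/3$, and put
\[
\rho:=\max\{2,\varrho(a),\omega/2-1\},\qquad \bar a:=\max\{a,1\},\qquad\bar\ell:=\max\{0,\log(m\beta/\bar a)\}.
\]
We have $\bar\ell\le\ell+o(1)$ and $\bar\ell\le L/3$. Hence $\rho\bar\ell\le(1-\eps+o(1))L$, and for large $n$,
\begin{equation}\label{eq:rho}
(1+\eps/2)\rho\bar\ell\le(1-\eps/2)L .
\end{equation}
Let $v_0\ge12/\eps$ be given by Lemma~\ref{lem:density} with $\delta=\eps/4$. For $|S|=v$, define $\cE_S$ as follows.
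\begin{itemize}
\item If $v<v_0$: for each admissible $(v,k)$ with $\mu(v,k)\to0$, the graph $H[S]$ has no connected spanning subgraph with $k$ edges.
\item If $v\ge v_0$: we have $|X[S]|\le mv$, and if $X[S]$ is connected, then $|H[S]|\le(1+\eps/2)\rho v$.
\end{itemize}
Markov's inequality, regularity, and Lemma~\ref{lem:density} give $\cP(\cE)\to1$.

Every configuration contributing to $g_B$ has $B\subset H$. So for $v<v_0$, only pairs $(v,k)$ with $\sigma(v,k)\to0$ contribute to $\Sigma_v$, and each contributes $O(n^v\beta^k\tau^{2v-2})=o(1)$.

For $v\ge v_0$, only graphs with $|B|\le(1+\eps/2)\rho v$ contribute. For these, \eqref{eq:rho} gives $\beta^{|B|}\le(\bar a/m)^{|B|}\tau^{-(1-\eps/2)v}$. Also $\Pb\{B\subset X'\}\le\tau^{v-1}$. We sum over $B\subset X[S]$ by choosing first $U$ and then a subset of the at most $mv$ other edges of $X[S]$:
\[
\Sigma_v\le\tau^{\eps v/2-1}\binom nv v^v\Big(\frac{\bar a}m\Big)^v\tau^{v-1}\Big(1+\frac{\bar a}m\Big)^{mv}
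\le\tau^{-2}\big(\bar a\,\ee^{1+\bar a}\tau^{\eps/2}\big)^v .
\]
Since $\bar a=o(L)$, this is at most $\tau^{\eps v/4-2}$. Thus $\sum_v\Sigma_v\to0$, and Lemma~\ref{lem:block} applies.
\end{proof}

\subsection{Uniform bounds on the planted edges}\label{sec:uniform}
In both proofs we condition on a regular $z$.

\begin{lemma}\label{lem:scan}
Suppose that $\ell=O(1)$ and $mD\le2L$. For each $\delta>0$, w.h.p.\ $\overline W(X[S])\le2\delta L|S|$ for all $S\subset[n]$.
\end{lemma}
\begin{proof}
Take $K=2$, and assign each edge of $X$ to one window containing both its ends. Let $E_V$ be the set of edges assigned to the window $V$. Each vertex lies in two windows, so it suffices to show that $\overline W(E_V[T])\le\delta L|T|$ for all $V$ and $T\subset V$.

Let $u=|T|\in[1,4m]$ and $x=\log(4\ee m/u)$. Apply Lemma~\ref{lem:mgf} with $\theta=cx$, where $c$ is a small constant with $c\ell\le1/2$. Since $u/m=4\ee^{1-x}$,
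\[
\log\E\ee^{\theta\overline W(E_V[T])}\le O\big(u^2\theta^2\ee^{x/2}L/m\big)=\theta uL\cdot O(cx\ee^{-x/2})\le\delta\theta uL/2 .
\]
So the desired bound fails with probability at most $\ee^{-c\delta Lux/2}$. There are at most $\ee^{L+ux}$ choices of $(V,T)$ with $|T|=u$. As $ux\ge\max\{u,\log m\}$ and $L,m\to\infty$, the union bound tends to zero.
\end{proof}

\begin{lemma}\label{lem:density}
Suppose that $p\to0$, and let $\rho=\max\{2,\varrho(a),\omega/2-1\}$. For each $\delta\in(0,1)$ there is a constant $v_0$ such that, w.h.p., $|H[S]|\le(1+2\delta)\rho|S|$ whenever $|S|\ge v_0$ and $X[S]$ is connected.
\end{lemma}
\begin{proof}
Let $\rho'=(1+\delta)\rho$. Choose $u_0=u_0(\delta)\ge1$ so that $u_1:=\max\{u_0,2\rho'\}$ satisfies
\begin{equation}\label{eq:u0}
(\rho'-3/2)u_1\ge(1+\delta)\omega^2/2 .
\end{equation}
This holds for large $\omega$ because $\rho\ge\omega/2-1$, and a large $u_0$ handles the remaining $\omega$. Fix $K$. In Steps 1 and 2 we show that, w.h.p., every subset $T$ of a window with $u:=|T|\ge u_0$ has $|H[T]|\le\rho'u$. This is automatic if $u\le2\rho'$. Let $\eta=\eta(K)>0$ be a small constant.

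\emph{Step 1: $u_1\le u\le\eta m$.} Put $x_u:=\log(2\rho'/(\ee up))$. As $2\rho'\ge a$, we have $x_u\ge\log(m/(\ee u))\ge2$. A window has at most $(2\ee Km/u)^u\le\ee^{3ux_u/2}$ subsets of size $u$. By Chernoff's bound, each has more than $\rho'u$ edges with probability at most $\ee^{-\rho'ux_u}$. The function $ux_u$ has derivative $x_u-1\ge1$, so the total failure probability is
\[
O\big(\tau^{-1}\exp(-(\rho'-3/2)u_1x_{u_1})\big).
\]
Now $x_{u_1}\ge\log(1/(\ee u_0p))=(2-o(1))L/\omega^2$. By \eqref{eq:u0}, the probability is at most $\tau^{\delta-o(1)}$.

\emph{Step 2: $u>\eta m$.} Suppose first that $a\to\infty$. The mean of $|H[T]|$ is at most $(1+o(1))au/2$, so the failure probability for one set is $\ee^{-\Omega(am)}$. This suffices, as there are at most $\tau^{-1}2^{2Km}=\ee^{O(m)}$ sets.

Now suppose that $a\to a_0<\infty$. Increasing $p$ if necessary, assume $a_0\ge1$. Then $t:=\varrho_0(a_0)\le\rho+o(1)$. Gluing together the two ends of a window $V$ embeds $X[V]$ in a graph on $V$ whose degrees are all $(1+o(1))m$. Lemma~\ref{lem:AS} then gives $\E\Phi_t(H[V])=o(m)$. This is uniform in $V$ and $z$, since the lemma applies to every sequence of choices. Changing one edge changes $\Phi_t$ by at most $1$. So by Lemma~\ref{lem:McD}, $\Phi_t(H[V])\le\delta\eta m$ except with probability $\ee^{-\Omega(m)}=o(\tau)$. When this holds for all windows, $|H[T]|\le(t+\delta)u\le\rho'u$.

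\emph{Step 3: connected sets.} If $X[S]$ is connected, then $S$ occupies consecutive cells, so it meets at most $|S|/K+2$ windows of any tiling. Some tiling cuts at most a fraction $1/K$ of $H[S]$. Summing over its windows gives
\[
(1-1/K)|H[S]|\le\rho'|S|+u_0^2(|S|/K+2).
\]
Since $u_0$ does not depend on $K$, we finish by choosing $K$ and then $v_0$ large.
\end{proof}

\section{Lower bound for recovery}

Let $\mmse:=\sum_{i<j}\E(X_{ij}-\E[X_{ij}\mid A])^2$ be the least error attained by any estimator.

\begin{theorem}\label{thm:reclow}
If $\limsup\srec<1$, then $\mmse=(1-o(1))\binom n2\tau$. If $a\to a_0<\infty$, then $\mmse\ge(\ee^{-a_0}-o(1))\binom n2\tau$, whatever the value of $\srec$.
\end{theorem}

Detection may be possible when $\srec<1$, so the divergence between $\cP_A$ and $\cQ$ need not vanish. We show that it is $o(nL)$, and that this is enough.

\subsection{A bound on the divergence}

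\begin{lemma}\label{lem:crude}
If $\limsup\srec<1$, there is an event $\cE$ with $\cP(\cE)\to1$ and $M(\cE)\le\ee^{o(nL)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dense} we may assume $\ell\to\infty$, so \eqref{eq:sparse} holds. Let $t:=L/\ell$. Then $t\ge1$, and $t\ge(1+\eps)\varrho(a)$ for some constant $\eps>0$. We claim that w.h.p.
\begin{equation}\label{eq:rank}
|F|\le t\rk F+o(tn)\quad\text{uniformly over }F\subset H .
\end{equation}

First, $\Phi_t(H)=o(tn)$ w.h.p. If $a\to\infty$, this holds because $t\ge a/2$, so $\Phi_t(H)\le\sum_i|\deg_H(i)-a|$, which has mean $O(n\sqrt a)$. If $a\to a_0<\infty$, then eventually $t\ge\varrho_0(\max\{a_0,1\})$, and Lemma~\ref{lem:AS} applies, after increasing $p$ if $a_0<1$.

Fix $K$. The components of $F$ with at least $K$ vertices have at most $n/K$ more vertices than their total rank. So their number of edges exceeds $t$ times their rank by at most $tn/K+\Phi_t(H)$. If $t\ge K$, the smaller components have no such excess. If $t<K$, then $a\le2K$, and their excess is at most the number of cycles of length less than $K$ in $H$. This number has mean at most $\sum_{v<K}a^v/\tau=o(n)$. Letting $K\to\infty$ slowly proves \eqref{eq:rank}.

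Let $\cE$ be the event that \eqref{eq:rank} holds and $|X|\le nm$. In $M(\cE)$, keep only the constraint $|X|\le nm$ and the inequality \eqref{eq:rank} for $F=A\cap X\cap X'$. The pairs outside $X\cap X'$ contribute at most $(1+\lambda\tau^2)^{\binom n2}\le\ee^{an}$, by \eqref{eq:basic}. A pair in $X\cap X'$ has weight $p^2/r=p\ee^\ell$ if it lies in $F$, and $(1-p)^2/(1-r)\le1$ otherwise. Averaging over $z'$ gives
\[
M(\cE)\le\ee^{an}\,\E_z\Big[\one\{|X|\le nm\}\sum_Fp^{|F|}\ee^{\ell|F|}\tau^{\rk F}\Big],
\]
where $F\subset X$ ranges over graphs obeying the inequality in \eqref{eq:rank}. For these, $\ee^{\ell|F|}\tau^{\rk F}\le\ee^{o(nL)}$. Thus $M(\cE)\le\ee^{an+o(nL)}(1+p)^{nm}=\ee^{o(nL)}$, as $a=o(L)$.
\end{proof}

\begin{lemma}\label{lem:KL}
If $\limsup\srec<1$, then $\KL(\cP_A\|\cQ)=o(nL)$.
\end{lemma}
\begin{proof}
Take $\cE$ from Lemma~\ref{lem:crude}, and write $\E_z\cL_z=Z+Z'$ with $Z'=\E_z[\cL_z\one_{\cE^c}]$. By convexity of $x\log x$ and Jensen's inequality,
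\begin{align*}
\KL(\cP_A\|\cQ)&\le\log2+\E_\cQ[Z\log Z]+\E_\cQ[Z'\log Z']\\
&\le\log2+\cP(\cE)\log\frac{M(\cE)}{\cP(\cE)}+\E_\cP[\one_{\cE^c}\log\cL_z].
\end{align*}
Under $\cP$, the variable $\log\cL_z$ is a sum of $\binom n2$ pairwise independent terms. Each has mean $\tau D+(1-\tau)d(q\|r)\le\tau D+\lambda\tau^2\le17\tau D$. By \eqref{eq:elem}, each has second moment $O((1+\ell)\tau D)$. Hence $\E_\cP(\log\cL_z)^2=O(n^2L^2)$, and the last term above is $o(nL)$ by Cauchy--Schwarz.
\end{proof}

\subsection{Adding vertices}
Let $A_{-e}$ be the observation with the pair $e$ hidden. Let $\cP^N$ and $\cQ^N$ be the models on $N$ vertices with the same $\tau,p,q$.

\begin{lemma}\label{lem:add}
For $N\ge n$, the mutual information under $\cP$ satisfies
\[
\tbinom{N-n+2}2\,I(A_{12};A_{-12})\le\KL(\cP_A^N\|\cQ^N).
\]
\end{lemma}
\begin{proof}
Each entry is marginally Bernoulli with mean $r$. So for any order on the pairs, the chain rule gives $\KL(\cP_A^N\|\cQ^N)=\sum_eI(A_e;A_{<e})$. Put the pairs inside $\{n-1,\dots,N\}$ last. For such a pair $e$, the earlier entries include all other pairs inside $[n-2]\cup e$, and the graph induced on that set has law $\cP_A$. Each of these terms is therefore at least $I(A_{12};A_{-12})$.
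\end{proof}

\subsection{Proof of Theorem~\ref{thm:reclow}}
Suppose that $\limsup\srec<1$. Replacing a random subset of the entries of $A$ by fresh Bernoulli variables of mean $r$ lowers $p$ and preserves $r$. So, as noted in \cite{MWZ}, the MMSE is nonincreasing in $p$ for fixed $r$. At $p=\min\{1,r/\tau\}$ we would have $\srec\ge1/3$ for large $n$, since either $D\ge\log2$ or $mD\ge nr(L-1)$. By continuity, we may increase $p$ and assume $\srec\ge1/4$. Then $mD\asymp L$ and $p-r\to0$, so $p\le2/3$.

Take $N=\lceil(1+\delta)n\rceil$ for a small constant $\delta>0$. As $\varrho(x)/x$ is nonincreasing, the model on $N$ vertices still has $\limsup\srec<1$. Let $\hat x:=\E[X_{12}\mid A_{-12}]$. Lemmas~\ref{lem:KL} and~\ref{lem:add} give
\[
\E\,d\Big(r+\frac{\hat x-\tau}{1-\tau}(p-r)\,\Big\|\,r\Big)=I(A_{12};A_{-12})=o(L/n)=o(\tau D).
\]
The second derivative of $d(y\|r)$ in $y$ is $1/(y(1-y))$. Taylor's formula with integral remainder thus gives $d(r+x(p-r)\|r)\ge(1-p)x^2D$ for $x\in[0,1]$. Hence $\E(\hat x-\tau)_+^2=o(\tau)$, and so $\E\hat x^2=o(\tau)$.

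Let $\tilde x:=\E[X_{12}\mid A]$. By Bayes' rule, $\tilde x\le\hat x$ if $A_{12}=0$, and $\tilde x\le(p/q)\hat x$ always. Since $\E[X_{12}\hat x]=\E\hat x^2$,
\[
\E\tilde x^2=\E[X_{12}\tilde x]\le\min\big\{(p/q)\,\E\hat x^2,\ \E\hat x^2+\tau p\big\}.
\]
If $\ell=O(1)$, then $p/q=O(1)$ because $q\ge r-\tau p$. If $\ell\to\infty$, then $p\to0$. In both cases $\E\tilde x^2=o(\tau)$. The first claim follows, as $\mmse=\binom n2(\tau-\E\tilde x^2)$.

Now let $a\to a_0<\infty$. Write $A=H_0\cup G_0$, where $H_0$ keeps each edge of $X$ with probability $p_0=(p-q)/(1-q)\le p$, and $G_0\sim G(n,q)$ is independent. Reveal $H_0$, $G_0$, and $z_2,\dots,z_n$. With probability at least $\ee^{-a_0}-o(1)$, these positions are regular and vertex $1$ is isolated in $H_0$. The posterior density of $z_1$ is then proportional to $(1-p_0)^{\deg_X(1)}$. Since $\deg_X(1)=(1+o(1))m$ for every $z_1$ and $mp_0=O(1)$, this density is uniformly $1+o(1)$. So $X_{12}$ has conditional variance $(1+o(1))\tau$ on this event, which proves the second claim. \qed

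\section{Upper bounds}\label{sec:upper}

We use two exhaustive searches, according to whether the planted degree $a$ diverges, and then two tests based on subgraphs. In analyzing the searches under $\cP$, we condition on a regular $z$.

\begin{theorem}\label{thm:updense}
If $a\to\infty$ and $\liminf\srec>1$, then strong detection and strong recovery are possible.
\end{theorem}
\begin{proof}
Let $N_0:=nm/2$. As $\varrho(a)\sim a/2$, we have $N_0D\ge(1+\eps)nL$ for a constant $\eps\in(0,1)$. Fix $\delta>0$ much smaller than $\eps$. Take a grid of $G:=\lceil1/(\delta\tau)\rceil$ equally spaced points on the circle. For a vector $y$ of $n$ grid points, put
\[
X^y_{ij}:=\one\{\dist(y_i,y_j)\le(1/2-\delta)\tau\}.
\]
Let $\hat y$ maximize $W(X^y)$ subject to $|X^y|\le(1+\delta)N_0$.

\emph{Step 1: pairs on the cycle.} We have $mD/(1+\ell)\to\infty$. This follows from $mD\ge L$ if $\ell\le2$, and from $D\ge p(1+\ell)/3$ otherwise. Apply Lemma~\ref{lem:mgf} with $\theta=\pm\eta/(1+\ell)$ for a small constant $\eta$. It shows that $|\overline W(X[S])|=O(\eta N_0D)$ except with probability $\exp(-\Omega(\eta^2nmD/(1+\ell)))=o(2^{-n})$. So $\max_S|\overline W(X[S])|=o(N_0D)$ w.h.p.

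Let $J$ be the symmetric matrix with entries $W_e-D$ on $X$ and zero elsewhere, and write $J(S):=\overline W(X[S])$. The identity
\[
\one_S^\top J\one_T=J(S\cup T)+J(S\cap T)-J(S\setminus T)-J(T\setminus S)
\]
gives $|x^\top Jx'|=o(N_0D)$ uniformly over $x,x'\in\{\pm1\}^n$. Off the diagonal, $X^y$ is a sum of at most $3/\delta$ matrices of the form $\one\{y_j=y_i+g\}$. Each of these equals $\E[\xi(y_i+g)\xi(y_j)]$ for independent random signs $\xi$ on the grid. Hence, uniformly in $y$,
\begin{equation}\label{eq:on}
W(X\cap X^y)=D|X\cap X^y|+o(N_0D).
\end{equation}

\emph{Step 2: detection.} Round $z$ to the nearest grid vector $y^*$. Then $X^{y^*}\subset X$, and $X^{y^*}$ contains all pairs within distance $(1/2-2\delta)\tau$. So $y^*$ is feasible, and by \eqref{eq:on}, w.h.p.
\begin{equation}\label{eq:value}
W(X^{\hat y})\ge(1-5\delta)N_0D .
\end{equation}
Under $\cQ$ we have $\E\ee^{W(X^y)}=1$ for each $y$, so w.h.p.\ $\max_yW(X^y)\le n\log G+n=(1+o(1))nL$. Testing whether \eqref{eq:value} holds thus achieves strong detection.

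\emph{Step 3: counting by overlap.} We count the $y$ with $|X\cap X^y|=\alpha N_0$, where necessarily $\alpha\le1+o(1)$. At least $(\alpha-\delta-o(1))n$ vertices have degree at least $\delta m$ in $X\cap X^y$; call them heavy. Use the cells with $K=2$. Call a grid point $g$ popular for a cell if at least $\delta m$ vertices $j$ in that cell and its two neighbors have $\dist(y_j,g)\le\tau/2$. These three cells contain at most $4m$ vertices, so at most $12/\delta^2$ points are popular for the cell. If $i$ is heavy, then $y_i$ is popular for the cell of $i$.

There are at most $(G+1)^{12/(\delta^2\tau)}=\ee^{o(nL)}$ choices for the lists of popular points. Given these, there are $\ee^{O(n)}$ choices for the heavy vertices and their values, and $G$ choices for each other vertex. The number of $y$ is thus at most $\exp((1-\alpha+\delta+o(1))nL)$.

\emph{Step 4: recovery.} For $e\notin X$ we have $\E[\ee^{W_e}\mid z]=1-\lambda\tau(1-\tau)\le1$. There are at most $n^2$ values of $\alpha$. So Markov's inequality and Step 3 show that, w.h.p., $W(X^y\setminus X)\le(1-\alpha+\delta+o(1))nL$ for all $y$. With \eqref{eq:on} and \eqref{eq:value}, the overlap of $\hat y$ satisfies
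\[
1-5\delta\le\alpha+\frac{1-\alpha+\delta}{1+\eps}+o(1).
\]
Hence $1-\alpha\le O(\delta/\eps)$ and $|X\triangle X^{\hat y}|=O(\delta N_0/\eps)$ w.h.p. The exceptional event adds $o(N_0)$ to the risk, because $\E(|X|+|X^{\hat y}|)^2=O(N_0^2)$. Letting $\delta\to0$ slowly gives strong recovery.
\end{proof}

\begin{theorem}\label{thm:upsparse}
If $a\to a_0<\infty$ and $\liminf\srec>1$, then strong detection and weak recovery are possible.
\end{theorem}
\begin{proof}
Since $D\le p\ell$, there is a constant $t$ with $1\le L/\ell\le t<\varrho(a_0)$ for large $n$. In particular $a_0>1$ and $\ell\to\infty$. By Lemma~\ref{lem:AS}, there is a constant $c>0$ such that, w.h.p.,
\begin{equation}\label{eq:H}
\Phi_t(H)\ge5cn,\qquad\Phi_{\varrho(a_0)}(H)=o(n),\qquad|H|\le a_0n .
\end{equation}
Fix $K\ge\max\{2,a_0/c\}$, and a tiling that cuts at most $cn$ edges of $H$.

Consider the lists $\Pi$ of $\lfloor1/(K\tau)\rfloor$ disjoint, possibly empty, vertex sets of size at most $2Km$. Let $|\Pi|$ be the number of vertices covered. Let $X^\Pi$ be the graph of pairs lying in a common set, so that $|X^\Pi|\le Knm$. Let $\hat\Pi$ maximize
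\[
\Psi(\Pi):=|A\cap X^\Pi|-t|\Pi| .
\]
Splitting a maximizer of $\Phi_t(H)$ along the tiling shows that $\Psi(\hat\Pi)\ge4cn$ w.h.p.\ under $\cP$.

\emph{Step 1: detection.} Let $\zeta$ be a sum of at most $Knm$ independent Bernoulli variables with means at most $r$. Then $\E\ee^{\ell\zeta}\le\ee^{Kan}$, so for $j\ge0$,
\begin{equation}\label{eq:noise}
\Pb\{\zeta\ge tj+cn\}\le\tau^j\ee^{Kan-c\ell n}.
\end{equation}
At most $2^n\tau^{-j}$ lists have $|\Pi|=j$. As $\ell\to\infty$, a union bound gives $\Psi(\hat\Pi)\le cn$ w.h.p.\ under $\cQ$.

\emph{Step 2: the maximizer contains many planted cycles.} Under $\cP$, condition on $(z,H)$, and let $F=F(\Pi):=H\cap X^\Pi$. On the covered vertices, $F$ has $j=|\Pi|-\rk F$ components. The list is determined by the covered set, the graph $F$, and one label per component. So at most $2^{n+|H|}\tau^{-j}$ lists have a given $j$. By \eqref{eq:noise}, w.h.p.\ every list satisfies $|(A\setminus X)\cap X^\Pi|\le tj+cn$, and hence $\Psi(\Pi)\le|F|-t\rk F+cn$. For $\hat\Pi$, the nullity $|F|-\rk F$ is therefore at least $3cn$. Deleting the edges cut by the tiling leaves a graph $F'$ of nullity at least $2cn$.

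\emph{Step 3: these cycles lie in large components.} For a constant $\eta\in(0,1)$, consider the graphs $F\subset H$ whose components have at most $\eta m$ vertices. Such a graph consists of a forest $F_0\subset X$ and some of the at most $\eta nm$ pairs within the trees of $F_0$. Thus
\[
\E\Big[\sum_F\eta^{-(|F|-\rk F)}\,\Big|\,z\Big]\le\sum_{F_0\subset X}p^{|F_0|}(1+p/\eta)^{\eta nm}\le\ee^{2an}.
\]
Choose $\eta$ with $c\log(1/\eta)>3a_0$. Then w.h.p.\ all these graphs have nullity at most $cn$. So the components of $F'$ with more than $\eta m$ vertices contain at least $cn$ edges. By \eqref{eq:H}, they cover at least $cn/(2\varrho(a_0))$ vertices.

The vertex set $T$ of such a component lies in one set of $\hat\Pi$ and in one window. The window is covered by $3K$ arcs of length $\tau/2$, each of which spans a clique of $X$. Hence $|X[T]|\ge|T|^2/(6K)-|T|/2\ge\eta m|T|/(7K)$. Summing, $|X\cap X^{\hat\Pi}|\ge c'nm$ w.h.p., for a constant $c'>0$. The estimator $\theta X^{\hat\Pi}$ has risk at most
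\[
\tbinom n2\tau-2\theta(c'-o(1))nm+\theta^2Knm ,
\]
and $\theta=c'/K$ gives weak recovery.
\end{proof}

\begin{theorem}\label{thm:uplocal}
Strong detection is possible if $\liminf\sdet>1$, or if $\mu(v,k)\to\infty$ and $\sigma(v,k)\to\infty$ for a fixed admissible pair.
\end{theorem}
\begin{proof}
By the previous two theorems, we may assume $\lim\srec\le1$.

\emph{Case 1: $\sdet\ge1+\eps$.} Then $\varrho(a)<\omega/2-1$. For $v:=\lfloor\omega\rfloor$ we get $a<v\le\sqrt{2L}$, so $p\to0$. Also $(v-1)\ell/2\ge(1+\eps)L$, so $v\ge4$. We test whether $A$ contains $K_v$. Under $\cQ$, this has probability at most
\[
\tbinom nvr^{\binom v2}\le\big(\ee np\,\tau^{1+\eps}/v\big)^v\le(\ee\tau^\eps)^v\to0 .
\]
Under $\cP$ with regular $z$, pick $v$ vertices from each of $\lceil1/\tau\rceil$ disjoint arcs of length $\tau/2$. These sets are cliques of $A$ independently, each with probability $p^{\binom v2}\ge(p/\ee)^{(\omega^2-v)/2}\ge\tau/p$. So one of them is a clique w.h.p.

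\emph{Case 2: $\mu:=\mu(v,k)\to\infty$ and $\sigma:=\sigma(v,k)\to\infty$.} Take such a pair with $k$ minimal. We have $\sigma\le\tau(m\lambda)^k$ and $m\lambda=O(\ee^\ell L)$. Hence $\ell\ge L/(2k)$, so \eqref{eq:sparse} holds, $a=O(1)$, and $mp^2\to0$.

We first show that $k\ge\binom{v-1}2+2$. This is true for $(3,3)$. For any other pair, minimality and \eqref{eq:tri} give $m\lambda=O(\tau^{-1/3})$. Then $\sigma(v,v)=\tau^{-2}(m\lambda\tau)^v=O(1)$, so $k>v\ge4$. If $k\le\binom{v-1}2+2$, the pair $(v-1,k-2)$ would be admissible. Passing to it divides $\mu$ by $mp^2\to0$ and $\sigma$ by $m\tau\lambda^2\to0$, contradicting minimality.

Let $B$ consist of $K_{v-1}$ and one further vertex of degree $k-\binom{v-1}2\ge2$. It is connected and has no bridge. If a subgraph of $B$ has $u\ge1$ vertices and $j$ edges, then
\begin{equation}\label{eq:sub}
\mu(u,j)\ge\mu .
\end{equation}
This is clear for $u=v$. For $u<v$, use $j\le\binom u2$ and the concavity of $\log\mu(u,\binom u2)$ in $u$. At the endpoints, $\mu(1,0)=n\ge a^v/\tau\ge\mu$ and $\mu(v-1,\binom{v-1}2)\ge\mu/(mp^2)$.

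Put $R(J):=(p/r)^{|J|}\tau^{\rk J}$, which is multiplicative over components. For a tree it is at most $1$. For a connected graph with $u$ vertices and $j\ge u$ edges, it is asymptotic to $\sigma(u,j)/\mu(u,j)$. By \eqref{eq:sub} and minimality, for large $n$,
\begin{equation}\label{eq:R}
R(J)\le1\ \text{ for all }J\subsetneq B,\qquad R(B)\sim\sigma/\mu .
\end{equation}

Our statistic is $T:=\sum_{B_1}\prod_{e\in B_1}(A_e-r)$, summed over the copies of $B$ in $K_n$. Under $\cQ$ it has mean zero and variance $O(n^vr^k)=O(\mu^2/\sigma)$. Under $\cP$, each summand has mean
\[
(p-q)^k\sum_{J\subset B}(-\tau)^{k-|J|}\,\Pb\{J\subset X\}.
\]
In this sum, the term $J=B$ lies between $(\tau/2)^{v-1}$ and $\tau^{v-1}$. The other terms are $O(\tau^v)$ because $B$ has no bridge. So $\E_\cP T\asymp\mu$.

Vertex-disjoint copies are independent under $\cP$. Consider copies $B_1,B_2$ sharing $u\ge1$ vertices and the edge set $I$; there are $O(n^{2v-u})$ such pairs of each type. Given $z$, the variable $A_e-r$ has mean at most $p(X_e+\tau)$ in absolute value, and second moment at most $pX_e+2r$. Also $\E\prod_{e\in F}(X_e+\tau)\le2^{|F|}\tau^{\rk F}$ for every $F$. So, up to a constant, the contribution of this type to $\E_\cP T^2$ is at most
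\[
n^{2v-u}\sum_{J\subset I}r^{|J|}p^{2k-|I|-|J|}\tau^{\rk((B_1\cup B_2)\setminus J)}
\le\frac{\mu^2}{\mu(u,|I|)}\sum_{J\subset I}\frac{R(B_1\setminus J)}{R(B)} .
\]
Here we used that, by submodularity, deleting $J$ lowers the rank of $B_1\cup B_2$ by no more than it lowers the rank of $B_1$. By \eqref{eq:sub} and \eqref{eq:R}, $\Var_\cP T=O(\mu+\mu^2/\sigma)=o(\mu^2)$. Comparing $T$ with $\frac12\E_\cP T$ achieves strong detection.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The positive statement follows from Theorem~\ref{thm:main}(d) and \eqref{eq:tri}. For the negative one, $\sigma(3,3)=m^4\lambda^3/n\to0$ gives $\lambda=O(1)$ under either hypothesis. Hence $\sigma(v,k)=O(\tau^{-2}(m\lambda\tau)^v)\to0$ for every admissible pair.

Suppose that $\sdet\ge1-o(1)$ along a subsequence. Then $a<\omega$, so $p\to0$. Also $(\omega/2-1)\ell\ge(1-o(1))L$, so $\omega\ge4-o(1)$ and $\ell\ge(1-o(1))\omega\log(\ee/p)\ge3\log(1/p)$. This gives $\lambda\sim p\ee^\ell\to\infty$, a contradiction. Thus Theorem~\ref{thm:main}(c) applies.

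(ii) Since $\ell=O(1)$ and $mD\le a\ell$, either $a\to\infty$ and $\srec\sim mD/(2L)$, or $a$ is bounded and both quantities tend to $0$. Below the threshold we have $m\lambda=O(L)$, so $\lambda\to0$ and $\sigma(3,3)\to0$. The claims follow from (i) and Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Existing results and elementary estimates}\label{app}

We have $\varrho_0(x)=1$ for $0<x\le1$, and $1\le\varrho_0(y)/\varrho_0(x)\le y/x$ for $0<x<y$; see \cite[Section~3]{AS} and \cite[Section~2.1]{DD}. So $\varrho$ is continuous and $\varrho(x)/x$ is nonincreasing. Taking the whole graph shows that $\varrho_0(x)\ge x/2$.

To see that $\varrho_0(x)\sim x/2$, fix $\delta>0$. By Chernoff's bound, a set of $u$ vertices of $G(N,x/N)$ spans at least $(1+\delta)xu/2$ edges with probability at most $(u/(\ee N))^{c_\delta xu}$, for a constant $c_\delta>0$. The union bound over all nonempty sets tends to zero once $c_\delta x\ge2$.

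\begin{lemma}[Consequence of Theorems 1 and 3 in \cite{AS}]\label{lem:AS}
Let $\Gamma_N$ be graphs on $N$ vertices with all degrees $(1+o(1))m$, where $m\to\infty$. Let $H_N$ keep each edge independently with probability $p$, where $mp\to x\in(0,\infty)$. For each $t\ge0$, the ratio $\Phi_t(H_N)/N$ converges in $L^1$ to a constant, which is positive if and only if $t<\varrho_0(x)$.
\end{lemma}
\begin{proof}
Theorem 1 of \cite{AS} gives $\Phi_t(H_N)/N=\int(y-t)_+\,d\nu_N(y)$, where $\nu_N$ is the empirical distribution of balanced loads, whose mean is $|H_N|/N$. It also states that $\nu_N$ converges weakly along any graph sequence with a local weak limit of finite mean degree, to a law depending only on that limit. Let $\nu$ be this law for the Poisson Galton--Watson tree of mean $x$. It has mean $x/2$, and by Theorem 3 of \cite{AS} the supremum of its support is $\varrho_0(x)$.

Breadth-first exploration from two independent roots shows that $H_N$ converges locally in probability to this tree. Also $|H_N|/N\to x/2$ in $L^1$. The claim follows on writing $(y-t)_+=y-\min\{y,t\}$.
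\end{proof}

\begin{lemma}[Bernoulli bounded differences \cite{McD,War}]\label{lem:McD}
Let $f$ be a function of $N$ independent Bernoulli variables of mean $p$ that changes by at most $1$ when one variable changes. Then $\Pb\{f\ge\E f+x\}\le\exp(-x^2/(2Np+2x/3))$ for $x>0$.
\end{lemma}

\begin{lemma}\label{lem:mgf}
There is an absolute constant $C$ such that, if $A_e$ is Bernoulli with mean $p$ and $\theta\ge-1/2$, then $\log\E\ee^{\theta(W_e-D)}\le C\theta^2(1+\ell)\ee^{|\theta|\ell}D$.
\end{lemma}
\begin{proof}
Comparing the two sides near $0$, $1$, and $\infty$ shows that, for $u\ge0$,
\begin{equation}\label{eq:elem}
\max\{u,\sqrt u\}\log^2u\le C\big(1+(\log u)_+\big)(u\log u-u+1).
\end{equation}
Let $u=\ee^{W_e}\le\ee^\ell$, so that $\E_\cQ[u\log u-u+1]=D$. From $\ee^x\le1+x+\frac12x^2\max\{1,\ee^x\}$ we get
\[
\log\E\ee^{\theta W_e}\le\theta D+\tfrac12\theta^2\,\E_\cQ\big[u\max\{1,u^\theta\}\log^2u\big].
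\]
Since $u\max\{1,u^\theta\}\le\ee^{|\theta|\ell}\max\{u,\sqrt u\}$, the claim follows from \eqref{eq:elem}.
\end{proof}

\begin{thebibliography}{BMNN16}
\bibitem[AS16]{AS} V. Anantharam and J. Salez. The densest subgraph problem in sparse random graphs. \emph{Ann. Appl. Probab.}, 26(1):305--327, 2016.
\bibitem[BB23]{BB} K. Bangachev and G. Bresler. Detection of $L_\infty$ geometry in random geometric graphs: suboptimality of triangles and cluster expansion. arXiv:2310.14501.
\bibitem[BDER16]{BDER} S. Bubeck, J. Ding, R. Eldan, and M. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms}, 49(3), 2016.
\bibitem[BMNN16]{BMNN} J. Banks, C. Moore, J. Neeman, and P. Netrapalli. Information-theoretic thresholds for community detection in sparse networks. In \emph{COLT}, 2016.
\bibitem[CGV25]{CGV} A. Carpentier, C. Giraud, and N. Verzelen. Phase transition for stochastic block model with more than $\sqrt n$ communities. arXiv:2509.15822; part II, arXiv:2511.21526.
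\bibitem[CLR16]{CLR} T. T. Cai, T. Liang, and A. Rakhlin. On detection and structural reconstruction of small-world random networks. arXiv:1604.06474.
\bibitem[CMSW25]{CMSW} B. Chin, E. Mossel, Y. Sohn, and A. S. Wein. Stochastic block models with many communities and the Kesten--Stigum bound. arXiv:2503.03047.
\bibitem[DAM17]{DAM} Y. Deshpande, E. Abbe, and A. Montanari. Asymptotic mutual information for the balanced binary stochastic block model. \emph{Inf. Inference}, 6(2), 2017.
\bibitem[DD22a]{DD} J. Ding and H. Du. Detection threshold for correlated Erd\H os--R\'enyi graphs via densest subgraphs. arXiv:2203.14573.
\bibitem[DD22b]{DD2} J. Ding and H. Du. Matching recovery threshold for correlated random graphs. arXiv:2205.14650.
\bibitem[DWXY19]{DWXY} J. Ding, Y. Wu, J. Xu, and D. Yang. Consistent recovery threshold of hidden nearest neighbor graphs. arXiv:1911.08004.
\bibitem[HL26]{HL} Z. Hou and J. Liu. Recovery thresholds for hidden weighted sparse graphs. arXiv:2606.14335.
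\bibitem[McD98]{McD} C. McDiarmid. Concentration. In \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}. Springer, 1998.
\bibitem[MWZ23]{MWZ23} C. Mao, A. S. Wein, and S. Zhang. Detection-recovery gap for planted dense cycles. In \emph{COLT}, 2023.
\bibitem[MWZ24]{MWZ} C. Mao, A. S. Wein, and S. Zhang. Information-theoretic thresholds for planted dense cycles. arXiv:2402.00305.
\bibitem[War16]{War} L. Warnke. On the method of typical bounded differences. \emph{Combin. Probab. Comput.}, 25(2), 2016.
\bibitem[WS98]{WS} D. J. Watts and S. H. Strogatz. Collective dynamics of `small-world' networks. \emph{Nature}, 393:440--442, 1998.
\bibitem[WXY20]{WXY} Y. Wu, J. Xu, and S. H. Yu. Testing correlation of unlabeled random graphs. arXiv:2008.10097.
\end{thebibliography}

\end{document}
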